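# On the Error Rate of Conditional Quasi-Monte Carlo without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional quasi-Monte Carlo integrates one variable $x_j$ out of a discontinuous integrand $g\,\mathbb I\{\phi\ge0\}$ on $\mathbb R^d$ and applies a scrambled net of $n$ points to the result. The known rate $O(n^{-1+\epsilon})$ requires $\phi$ to be strictly monotone in $x_j$. We remove this requirement. If lines in the direction $x_j$ meet $\{\phi=0\}$ with contact of order at most $k\ge2$, then under suitable growth conditions the root mean square error is $O(n^{-R+\epsilon})$ with $R=\min\{1,\frac12+\frac{k+2}{2k(d-1)}\}$. We prove lower bounds on the mean error, valid for every scrambled net, which show that the second term is sharp. This determines the rate for Asian options and their Greeks when the variable integrated out is not monotone. We also give a modified conditioning that restores $O(n^{-1+\epsilon})$ in every dimension. For almost every threshold it needs only smoothness and growth conditions. In the monotone case we halve the required smoothness and improve the known exponent.

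## 1. Introduction

Conditioning, also called preintegration, is a standard way to prepare a discontinuous integrand for quasi-Monte Carlo (QMC). Suppose that we wish to estimate
$$I(f)=\mathbb E[f(x)],\qquad f(x)=g(x)\,\mathbb I\{\phi(x)\ge0\},$$
where $g$ and $\phi$ are smooth and $x\in\mathbb R^d$ has independent components. Conditional QMC (CQMC) applies a QMC rule to $P_jf=\mathbb E[f\mid x_{-j}]$. Its accuracy depends on how much of the discontinuity survives in $P_jf$.

Griebel et al. [7] and Griewank et al. [8] proved that $P_jf$ is smooth if $\partial\phi/\partial x_j$ never vanishes and some conditions hold at infinity. Under this monotonicity assumption, He [9] used the boundary growth theory of Owen [19] to obtain the mean error
$$O(n^{-1+\gamma_j+\epsilon}),\qquad \gamma_j=(2d-1)\max_{i\ne j}B_i+B,\tag{1.1}$$
for $g,\phi\in C^{d-1}$. Here $B_i$ and $B$ are growth exponents of the data and of the density. In option pricing they are arbitrarily small, and the rate is $O(n^{-1+\epsilon})$.

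Later work strengthened the analysis once the integrand is smooth. He et al. [11] and Liu [12] obtained Owen's rate for the root mean square error (RMSE). Ouyang et al. [16] reached $O(n^{-3/2+\epsilon})$ by importance sampling. Gilbert et al. [6] analyzed preintegration followed by lattice rules, again assuming monotonicity.

Monotonicity fails in every direction when $\{\phi\ge0\}$ is a bounded domain. It also fails for all but the first principal component of an Asian option. He [9, Section 6.2] showed that $P_jf$ then loses smoothness, and left the rate undetermined. Gilbert et al. [5] showed that square-root singularities are typical. Preintegration with several roots is considered in computational work [23], but we know of no sharp rate for it. The bounds for discontinuous integrands [10, 12] do not use the remaining smoothness. The bound of [13] needs an integrable mixed derivative, which an oblique square-root singularity does not have.

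This paper makes the following contributions. The first three are stated here for arbitrarily small growth exponents.

- For contact of order at most $k\ge2$, ordinary CQMC has RMSE $O(n^{-\min\{1,\,1/2+\beta/(d-1)\}+\epsilon})$, where $\beta=\frac12+\frac1k$ for a jump and $\beta=\frac32+\frac1k$ for a kink (Theorem 4.3(b)).
- The exponent $\frac12+\frac\beta{d-1}$ cannot be improved, even for the mean error (Theorem 5.3). For Asian options with a non-monotone variable, $O(n^{-1+\epsilon})$ holds exactly when $d\le3$ for jumps and $d\le5$ for kinks (Theorem 6.1).
- A *split conditioning* attains $O(n^{-1+\epsilon})$ in every dimension with no monotone direction (Theorem 4.3(c)). Its one geometric hypothesis holds for almost every threshold (Proposition 4.5). For Gaussian inputs, a rescaling raises the rate to $O(n^{-3/2+\epsilon})$.
- In the setting of [9], $\lceil(d-1)/2\rceil$ derivatives suffice for $O(n^{-1+\epsilon})$ (Theorem 4.3(a)). For fixed growth exponents, $\gamma_j$ in (1.1) can be replaced by a number below $\min\{\frac23\gamma_j,\frac12\}$ (Theorem 4.6).

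Several ideas are borrowed. The exponent $\frac12+\frac1k$ reflects the $W^{1,p}$ regularity, $p<k/(k-1)$, of roots of polynomials of degree $k$. That regularity is due to Ghisi and Gobbino [4] for radicals and to Parusiński and Rainer [20] in general. Since we need quantitative constants, we argue directly, using Taylor approximation in the manner of Yomdin [22]. Choosing the integration direction locally is familiar from quadrature on implicit domains [21]. The truncation of tails follows [16, 19], and $n^{-1/2-\beta/s}$ is Bakhvalov's randomized rate for smoothness $\beta$ in $s$ dimensions [1].

Section 2 sets up the problem. Section 3 measures the smoothness left after conditioning, and Section 4 converts it into error rates. Section 5 proves the lower bounds. Section 6 treats examples from finance, and Section 7 concludes.

## 2. Problem Formulation

Let $d\ge2$ and $s=d-1$. The components of $x$ are independent, with positive density $\rho$ and distribution function $\Phi$. We consider
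$$f(x)=g(x)\,\phi(x)^\nu\,\mathbb I\{\phi(x)\ge0\},\qquad \nu\in\{0,1,2,\dots\},\tag{2.1}$$
so that $\nu=0$ gives a jump and $\nu=1$ a kink. When $j$ is fixed we write $x=(t,y)$, with $t=x_j$ and $y=x_{-j}$, and put
$$(P_jf)(y)=\int_{\mathbb R}f(t,y)\rho(t)\,dt.$$

Let $u_1,\dots,u_n$, $n=b^m$, be a $(t_0,m,s)$-net in base $b$ under nested uniform scrambling, with $b$ and $t_0$ fixed. For $F$ on $\mathbb R^s$, define
$$\hat I(F)=\frac1n\sum_{p=1}^nF(\Phi^{-1}(u_p)),\qquad e_n(F)=\big(\mathbb E|\hat I(F)-I(F)|^2\big)^{1/2}.$$
We use the same symbols for the function $q=F\circ\Phi^{-1}$ on the unit cube. The RMSE $e_n$ is a seminorm and dominates the mean error.

We write $D_i=\partial/\partial x_i$, $D_v=\prod_{i\in v}D_i$, and $D^{\boldsymbol\alpha}$ for a general derivative. Norms $\|\cdot\|_2$ are taken with respect to Lebesgue measure, and $H^\beta(\mathbb R^s)$ is the usual $L^2$ Sobolev space. Constants $c,C>0$ may change from line to line and never depend on $n$. We fix a smooth nonincreasing $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

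For a vector of any length, including a scalar, let
$$w(x)=\prod_i\big[\Phi(x_i)(1-\Phi(x_i))\big]^{-1}\ge4.$$
For $r\in\{1,2,\dots,\infty\}$, let $\mathcal G^r$ be the algebra of functions $G\in C^r(\mathbb R^d)$ such that $|D^{\boldsymbol\alpha}G|\le C_{\boldsymbol\alpha,\eta}w^\eta$ for all $|\boldsymbol\alpha|\le r$ and all $\eta>0$.

**Assumption 2.1.** We have $\rho\in C^{r-1}(\mathbb R)$, and for every $\eta>0$,
$$1/\rho\le C_\eta w^{1+\eta},\qquad |\rho^{(l)}|\le C_{l,\eta}w^{-1+\eta}\quad(0\le l\le r-1).$$

The normal density satisfies this with $r=\infty$ [9, Section 4]. Differentiating $\log(\Phi(1-\Phi))$ shows that Assumption 2.1 implies $\log w\in\mathcal G^r$.

**Assumption 2.2.** We have $\phi\in\mathcal G^r$ and $w^{-\kappa}g\in\mathcal G^r$ for some $\kappa\in[-\frac12,\frac12)$.

With $\kappa=0$, these are the growth conditions of [9] with arbitrarily small exponents. Negative $\kappa$ arises from importance sampling. Monotonicity will be replaced by one of the next two assumptions.

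**Assumption 2.3 (contact of order at most $k$).** For a fixed $j$ and every $\eta>0$, we have $\max_{0\le l\le k}|D_j^l\phi|\ge c_\eta w^{-\eta}$ on $\mathbb R^d$.

**Assumption 2.4 (regular zero set).** For every $\eta>0$, we have $|\phi|+|\nabla\phi|\ge c_\eta w^{-\eta}$ on $\mathbb R^d$.

For the rate $O(n^{-1+\epsilon})$, He assumes $|D_j\phi|\ge c_\eta w^{-\eta}$ everywhere. This implies both Assumption 2.3 with $k=1$ and Assumption 2.4.

Under Assumption 2.4, put $\zeta(z)=1-\chi(2z)$ and
$$p_j=\phi^2+(D_j\phi)^2,\qquad \bar p=\frac1d\sum_{i=1}^dp_i,\qquad \omega_j=\frac{\zeta(p_j/\bar p)}{\sum_{i=1}^d\zeta(p_i/\bar p)}.$$
Some $p_i$ is at least $\bar p$, so the denominator is at least $1$. If $\phi\in\mathcal G^{r+1}$, then $1/\bar p\in\mathcal G^r$, and hence $\omega_j\in\mathcal G^r$. Moreover,
$$(D_j\phi)^2\ge\frac{|\nabla\phi|^2}{2d}\quad\text{on }\{\phi=0\}\cap\operatorname{supp}\omega_j.\tag{2.2}$$
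The *split conditioning* of $f$ is
$$(P_*f)(y)=\sum_{j=1}^d\big(P_j(\omega_jf)\big)(y),\qquad y\in\mathbb R^s.$$
Since $\sum_j\omega_j=1$, the estimate $\hat I(P_*f)$ is unbiased for $I(f)$.

## 3. The Smoothing Effect of Conditioning without Monotonicity

In this section $M\ge2$, and $Q\subset\mathbb R^d$ is a closed axis-parallel cube of side at most $M$. The function $a$ is supported in the interior of $Q$. We need bounds that are polynomial in $M$. Constants depend only on $d$, the integer parameters and $\beta$.

**Proposition 3.1.** Let $1\le r<\infty$. Suppose that $a,\phi\in C^r(\mathbb R^d)$ and $\varrho\in C^{r-1}(\mathbb R)$, and that these functions and their derivatives up to the stated orders are bounded by $M$ on $Q$. Let $Z=\{\phi=0\}\cap\operatorname{supp}a$. Suppose that $|D_j\phi|\ge1/M$ on $Z$, and that each line in the direction $x_j$ meets $Z$ in at most $M$ points. Then
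$$F(y)=\int a(t,y)\,\mathbb I\{\phi(t,y)\ge0\}\,\varrho(t)\,dt$$
belongs to $C^r(\mathbb R^s)$, and $\|F\|_{H^r}\le CM^C$.

*Proof.* Fix $y_0$, and let $(t_l,y_0)$ be the points of $Z$ above it. The implicit function theorem gives a neighborhood $U$ of $y_0$ and disjoint open intervals $T_l\ni t_l$ with the following property. In $T_l\times U$ we have $D_j\phi\ne0$, and the zero set of $\phi$ is the graph of some $\psi_l\in C^r(U)$. Since $Z$ is compact, we may shrink $U$ so that these sets cover $Z\cap(\mathbb R\times U)$.

Off $Z$, the function $a\mathbb I\{\phi\ge0\}$ is $C^r$, with derivatives $(D^{\boldsymbol\alpha}a)\mathbb I\{\phi\ge0\}$. For $y\in U$ and $i\ne j$, the Leibniz rule therefore gives
$$D_iF(y)=\int(D_ia)\,\mathbb I\{\phi\ge0\}\,\varrho\,dt+\sum_l\frac{a\varrho\,D_i\phi}{|D_j\phi|}(\psi_l(y),y).$$
The integral has the same form as $F$. Differentiating a term of the sum in $y_{i'}$ amounts to applying $D_{i'}-(D_{i'}\phi/D_j\phi)D_j$.

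By induction, for $|\boldsymbol\alpha|\le r$, the value $D^{\boldsymbol\alpha}F(y_0)$ is an integral bounded by $M^3$ plus a bounded number of terms at each root. Each term is a product of boundedly many factors. The factors are $1/D_j\phi$, derivatives of $a$ and $\phi$ of order at most $r$, and derivatives of $\varrho$ of order at most $r-1$. Thus $|D^{\boldsymbol\alpha}F|\le CM^C$. The support of $F$ has measure at most $M^s$, and the result follows. ∎

For tangential roots we use the sublevel set estimate [3, Section 2]. If $|\varphi^{(l)}|\ge1/\Lambda$ on an interval $T$ and $l\ge1$, then $|\{t\in T:|\varphi|\le\delta\}|\le C_l(\Lambda\delta)^{1/l}$. Consequently, if $|T|\le1$ and the derivative bound holds for some $0\le l\le k$, then
$$|\{t\in T:|\varphi(t)|\le\delta\}|\le C(\Lambda\delta)^{1/k}.\tag{3.1}$$

**Lemma 3.2.** Let $k\ge2$ and $\Lambda\ge1$, and let $T,V$ be compact intervals of length at most $1$. Let $p(t,z)$ be a polynomial of degree at most $N$. Suppose that $|\partial_zp|\le\Lambda$ and $|\partial_t^lp|\ge1/\Lambda$ on $T\times V$, for one fixed $0\le l\le k$. Put $E_z=\{t\in T:p(t,z)\ge0\}$. Then for $0<h\le\frac12$,
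$$\int_{V\cap(V-h)}|E_z\,\triangle\,E_{z+h}|^2\,dz\le C\Lambda^2h^{1+2/k}\log(1/h).$$

*Proof.* There is a finite set $\Sigma\subset V$, containing the endpoints, such that the following holds over each component of $V\setminus\Sigma$. The zeros of $p(\cdot,z)$ in the interior of $T$ form at most $N$ disjoint analytic graphs $t=\psi(z)$, and neither $\psi'$ nor $\psi''$ changes sign.

This is the cylindrical decomposition of a plane curve [2, Chapter 5]. After removing repeated factors of $p$, one cuts at the zeros of the leading coefficient and of the discriminant in $t$. One also cuts at the isolated intersections with $\partial T\times V$, and at the isolated zeros of $\psi'$ and $\psi''$. Bézout's theorem bounds $|\Sigma|$ in terms of $N$ alone.

Let $z,z'$ lie in one component. Every $t$ between $\psi(z)$ and $\psi(z')$ is a zero of $p(\cdot,z'')$ for some intermediate $z''$, so $|p(t,z)|\le\Lambda|z-z'|$. By (3.1) and $k\ge2$,
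$$|\psi(z)-\psi(z')|\le C\Lambda|z-z'|^{1/k}.$$
Let $\Delta=\operatorname{dist}(z,\Sigma)$. Both $\psi$ and $|\psi'|$ are monotone on the component. Hence $|\psi'|\ge|\psi'(z)|$ on an interval of length $\Delta$ adjacent to $z$, and the last display gives
$$|\psi'(z)|\le C\Lambda\Delta^{1/k-1}.$$

The sign of $p$ is constant between consecutive graphs. For $\Delta\ge2h$ we therefore have
$$|E_z\triangle E_{z+h}|\le\sum_\psi|\psi(z+h)-\psi(z)|\le C\Lambda h\Delta^{1/k-1}.$$
For every $z$, the set $E_z\triangle E_{z+h}$ lies in $\{|p(\cdot,z)|\le\Lambda h\}$, so its measure is at most $C\Lambda h^{1/k}$. The integral is thus at most
$$C\Lambda^2\Big(h^{1+2/k}+h^2\int_h^1\Delta^{2/k-2}\,d\Delta\Big).$$
Finally, $\Delta^{2/k-2}\le h^{2/k-1}\Delta^{-1}$ for $\Delta\ge h$. ∎

**Theorem 3.3.** Let $k\ge2$ and $0<\beta<\nu+\frac12+\frac1k$. There is an integer $N=N(k,\nu,\beta)$ with the following property. Suppose that $a,\phi\in C^\infty(\mathbb R^d)$, that their derivatives of orders $0$ to $N$ are bounded by $M$ on $Q$, and that $\max_{0\le l\le k}|D_j^l\phi|\ge1/M$ on $Q$. Then
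$$F(y)=\int\big(a\,\phi^\nu\,\mathbb I\{\phi\ge0\}\big)(t,y)\,dt\quad\text{satisfies}\quad\|F\|_{H^\beta}\le CM^C.$$

*Proof.* First let $\nu=0$. Choose $\theta\in(0,\frac12)$ with $\beta<\frac12+\frac1k-3\theta$, and choose $N\ge1+k/\theta$. We claim that for $i\ne j$ and $0<h<1$,
$$\|F(\cdot+he_i)-F\|_2\le CM^Ch^{1/2+1/k-3\theta}.\tag{3.2}$$
Put $\delta=h^\theta$, and let $c$ be a small constant. If $\delta>cM^{-2}$, then (3.2) follows from $\|F\|_2\le M^C$. So assume $\delta\le cM^{-2}$, which also gives $h\le\delta/2$.

Write $x'=x+he_i$. Let $\lambda(y)$ be the measure of the set of $t$ for which $x,x'\in Q$ and $\mathbb I\{\phi(x)\ge0\}\ne\mathbb I\{\phi(x')\ge0\}$. For all other $t$, the integrands at $x$ and $x'$ differ by at most $|a(x')-a(x)|\le Mh$. Hence
$$\|F(\cdot+he_i)-F\|_2\le CM^Ch+M\|\lambda\|_2.$$

Freeze all coordinates except $t=x_j$ and $z=x_i$. Cover the resulting square section of $Q$ by $O((M/\delta)^2)$ rectangles contained in it, with sides at most $\delta$. Let them overlap so that any two points $(t,z)$ and $(t,z+h)$ of the section lie in a common rectangle.

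On one rectangle, let $p$ be the Taylor polynomial of $\phi$ of degree $N-1$ at the center. Choose $l\le k$ with $|D_j^l\phi|\ge1/M$ at the center. If $c$ is small enough, then on the rectangle
$$|\partial_t^lp|\ge\frac1{2M},\qquad|\partial_zp|\le2M,\qquad|\phi-p|\le CM\delta^N\le h^k.$$
The indicators of $\{\phi\ge0\}$ and $\{p\ge0\}$ differ only where $|p|\le h^k$. By (3.1), for each $z$ this set of $t$ has measure at most $CMh$.

Apply Lemma 3.2 with $\Lambda=2M$ and sum over the rectangles. This gives
$$\|\lambda\|_{L^2(dz)}\le C(M/\delta)^2\,M\,h^{1/2+1/k}\sqrt{\log(1/h)}.$$
Squaring and integrating over the frozen coordinates proves (3.2). Since $0<\beta<1$, Plancherel's theorem gives
$$\|F\|_{H^\beta}^2\le C\|F\|_2^2+C\sum_{i\ne j}\int_0^1\|F(\cdot+he_i)-F\|_2^2\,\frac{dh}{h^{1+2\beta}}\le CM^C.$$

Now let $\nu\ge1$. We may assume $\beta>\nu$. The integrand is Lipschitz, and its weak derivative in $x_i$ is
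$$(\phi D_ia+\nu aD_i\phi)\,\phi^{\nu-1}\,\mathbb I\{\phi\ge0\}.$$
So $D_iF$ has the same form as $F$, with $\nu-1$ in place of $\nu$ and $CM^2$ in place of $M$. Since $\|F\|_{H^\beta}\le C\|F\|_2+C\sum_i\|D_iF\|_{H^{\beta-1}}$, induction on $\nu$ completes the proof. ∎

Theorem 3.3 does not require $\nabla\phi\ne0$, so the zero set may be singular.

## 4. Error Analysis for CQMC

Let $E_{i,l}$ average a function on the unit cube over the $b$-adic intervals of length $b^{-l}$ in coordinate $i$, and let $E_{i,-1}=0$. For $\ell\in\mathbb N_0^s$, put $\Delta_\ell=\prod_i(E_{i,\ell_i}-E_{i,\ell_i-1})$.

**Proposition 4.1 (Owen [17, 18]).** For $q\in L^2([0,1]^s)$,
$$e_n(q)^2=\frac1n\sum_{\ell\ne0}\Gamma_\ell\|\Delta_\ell q\|_2^2,$$
where $\Gamma_\ell=0$ for $|\ell|\le m-t_0$, and $0\le\Gamma_\ell\le b^{t_0}\big(\frac{b+1}{b-1}\big)^s$. If all $\ell_i\ge1$, then
$$\Gamma_\ell=\frac1n\sum_{p,p'=1}^n\prod_{i=1}^s\frac{b\,J_{i,\ell_i}(p,p')-J_{i,\ell_i-1}(p,p')}{b-1}.\tag{4.1}$$
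Here $J_{i,l}(p,p')$ indicates that points $p$ and $p'$ share their first $l$ digits in coordinate $i$.

Suppose that $q$ has continuous mixed derivatives $D_vq$ on the closed cube. The Poincaré inequality in each coordinate gives $\|\Delta_\ell q\|_2\le b^{s-|\ell|}\|D_vq\|_2$, with $v=\{i:\ell_i>0\}$. Thus, for general $q$ and for such smooth $q$ respectively,
$$e_n(q)\le Cn^{-1/2}\|q\|_2,\qquad e_n(q)\le C_\eta n^{-3/2+\eta}\max_v\|D_vq\|_2.\tag{4.2}$$

On the cube, $w=\prod_iw_i$ with $w_i=[u_i(1-u_i)]^{-1}$. Since $\log w$ is a sum of univariate functions, every smooth $H$ satisfies
$$|D_vH(\log w)|\le|H^{(|v|)}(\log w)|\prod_{i\in v}w_i.\tag{4.3}$$
Since $\int w^{1-\eta}du<\infty$, we also have, for $T\ge1$ and small $\eta>0$,
$$\int_{w\ge T}w^\lambda\,du\le CT^{\lambda-1+\eta}\quad(\lambda<1),\qquad\int_{w\le2T}w^\lambda\,du\le CT^{\lambda-1+\eta}\quad(\lambda\ge1).\tag{4.4}$$

Define
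$$R(\beta)=\min\Big\{1-\kappa,\ \frac12+\frac\beta{d-1}\Big\}.$$

**Lemma 4.2.** Under Assumption 2.1, for $\kappa\in[-\frac12,\frac12)$, $\beta\ge0$ and $\epsilon>0$,
$$e_n(w^\kappa F)\le Cn^{-R(\beta)+\epsilon}\|F\|_{H^\beta}\qquad\text{for all }F\in H^\beta(\mathbb R^s).$$

*Proof.* Since $1-\kappa\le\frac32$, we may assume $\beta\le s$. Normalize $\|F\|_{H^\beta}=1$. Let $L=\lfloor\log_2n\rfloor$ and $\chi_l=\chi(2^{-l}w)-\chi(2^{1-l}w)$. Then $\chi_l$ is supported in $\{2^{l-1}\le w\le2^{l+1}\}$, and $\sum_{l=1}^L\chi_l=\chi(2^{-L}w)$. Under $u=\Phi(y)$, Assumption 2.1 gives
$$du\le Cw^{-1+\eta}\,dy.\tag{4.5}$$

The tail $w^\kappa(1-\chi(2^{-L}w))F$ is supported in $\{w\ge n/2\}$. By (4.5) and the first bound in (4.2), its error is at most $Cn^{\kappa-1+\eta}$.

Fix $l\le L$ and put $\Omega=(n2^{-l})^{1/s}\ge1$. Write $F=F_0+F_1$, where the Fourier transform of $F_0$ is that of $F$ restricted to the ball of radius $\Omega$. Then $F_0$ is smooth, and
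$$\|F_1\|_2\le C\Omega^{-\beta},\qquad\|D_vF_0\|_2\le C\Omega^{s-\beta}\quad\text{for all }v.$$
By (4.5) and (4.2),
$$e_n(w^\kappa\chi_lF_1)\le Cn^{-1/2}\,2^{l(\kappa-1/2+\eta)}\,\Omega^{-\beta}.$$

Let $q=(w^\kappa\chi_lF_0)\circ\Phi^{-1}$, which has compact support in the open cube. The product rule, (4.3) and $1/\rho(y_i)\le Cw_i^{1+\eta}$ give
$$|D_vq|\le C2^{l(\kappa+1+\eta)}\sum_{v'\subseteq v}|(D_{v'}F_0)\circ\Phi^{-1}|.$$
Applying (4.5) on the support of $\chi_l$, we get $\|D_vq\|_2\le C2^{l(\kappa+1/2+2\eta)}\Omega^{s-\beta}$. Since $\Omega^s=n2^{-l}$, the second bound in (4.2) yields
$$e_n(w^\kappa\chi_lF_0)\le Cn^{-1/2+\eta}\,2^{l(\kappa-1/2+2\eta)}\,\Omega^{-\beta}.$$

Adding the two estimates gives
$$e_n(w^\kappa\chi_lF)\le Cn^{-1/2-\beta/s+3\eta}\,2^{l(\kappa-1/2+\beta/s)}.$$
Over $1\le2^l\le n$ the right side is largest at an endpoint, so it is at most $Cn^{-R(\beta)+3\eta}$. Sum over $l\le L$ and take $\eta$ small. ∎

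We can now prove the main result.

**Theorem 4.3.** Let $f$ be given by (2.1), let Assumptions 2.1 and 2.2 hold, and let $\epsilon>0$.

- **(a)** If Assumption 2.3 holds with $k=1$, then
$$e_n(P_jf)=O(n^{-R(r)+\epsilon}).$$
- **(b)** If Assumption 2.3 holds with $k\ge2$, and $r=\infty$, then
$$e_n(P_jf)=O(n^{-R(\nu+1/2+1/k)+\epsilon}).$$
- **(c)** If Assumption 2.4 holds and $\phi\in\mathcal G^{r+1}$, then
$$e_n(P_*f)=O(n^{-R(r)+\epsilon}).$$

In particular, the rates in (a) and (c) are $O(n^{-1+\epsilon})$ when $\kappa=0$ and $r\ge(d-1)/2$. They are $O(n^{-3/2+\epsilon})$ when $\kappa=-\frac12$ and $r\ge d-1$.

*Proof.* In (a) and (c) we may take $r$ finite. Put $T=n^{4/(1-2\kappa)}$ and $f_n=f\chi(w/T)$. Since $|f|\le Cw^{\kappa+\eta}$, (4.4) in dimension $d$ gives $\mathbb E|f-f_n|^2\le Cn^{-2}$. Conditional expectation is a contraction in $L^2$, and $0\le\omega_j\le1$. By (4.2), replacing $f$ with $f_n$ therefore changes each error by $O(n^{-3/2})$.

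The support of $\chi(w/T)$ lies in the interior of
$$Q_T=\Big[\Phi^{-1}\Big(\frac1{4T}\Big),\ \Phi^{-1}\Big(1-\frac1{4T}\Big)\Big]^d.\tag{4.6}$$
On $Q_T$ we have $w\le(8T)^d$. Integrating $(\Phi^{-1})'\le C_\eta w^{1+\eta}$ shows that the side of $Q_T$ is $O(T^\eta)$ for every $\eta>0$. Also, $\chi(w/T)\in\mathcal G^r$ uniformly in $T$, because $\log w\in\mathcal G^r$ and $\chi\circ\exp$ has bounded derivatives.

Put $a=w^{-\kappa}g\,\chi(w/T)$ and $\varrho(t)=w(t)^\kappa\rho(t)$. The derivatives of $\varrho$ of order at most $r-1$ are bounded. Since $w(x)=w(t)w(y)$,
$$P_jf_n=w(y)^\kappa F_n(y),\qquad F_n(y)=\int a\,\phi^\nu\,\mathbb I\{\phi\ge0\}\,\varrho\,dt.$$

For any $\eta>0$ we can thus choose $M=C_\eta n^\eta$ that bounds the side of $Q_T$ and the finitely many derivatives needed below on $Q_T$. We can also arrange that the quantity in Assumption 2.3 or 2.4 is at least $1/M$ on $Q_T$. By Lemma 4.2, it suffices to prove $\|F_n\|_{H^\beta}\le CM^C$ for the appropriate $\beta$, with an exponent $C$ independent of $\eta$.

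(a) At every zero of $\phi$ in $Q_T$ we have $|D_j\phi|\ge1/M$. Between two zeros on a line in the direction $x_j$, Rolle's theorem gives a point with $D_j\phi=0$, and there $|\phi|\ge1/M$. Since $|D_j\phi|\le M$, the zeros are at least $M^{-2}$ apart. So each line has at most $M^3+1$ zeros in $Q_T$. Proposition 3.1, with amplitude $a\phi^\nu$ and $M^4$ in place of $M$, gives the bound for $\beta=r$.

(b) Theorem 3.3, with amplitude $a\varrho$, gives the bound for every $\beta<\nu+\frac12+\frac1k$.

(c) Treat each term $P_j(\omega_jf_n)$ separately, with amplitude $a\phi^\nu\omega_j$. By (2.2), after enlarging $C_\eta$, we have $|D_j\phi|\ge1/M$ at the zeros of $\phi$ in the support of this amplitude. Between two such zeros on a line, $D_j\phi$ vanishes somewhere. Since $\phi\in\mathcal G^2$, we have $|D_j^2\phi|\le M$, so these zeros are again at least $M^{-2}$ apart. Proposition 3.1 applies as in (a). ∎

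**Remark 4.4.** The constants are uniform over nets with given $b$ and $t_0$. The first $n$ points of a $(t_0,s)$-sequence split into at most $b-1$ nets of each size $b^m$, together with fewer than $b^{t_0}$ further points. By the triangle inequality, each of our upper bounds with exponent at most $1$ therefore holds for all $n$. In particular, part (a) contains the $O(n^{-1+\epsilon})$ theorem of [9].

The geometric hypothesis in part (c) is almost always satisfied.

**Proposition 4.5.** Let Assumption 2.1 hold and let $\phi_0\in\mathcal G^\infty$. For Lebesgue almost every $K\in\mathbb R$, the function $\phi=\phi_0-K$ satisfies Assumption 2.4.

*Proof.* We use Yomdin's quantitative Sard theorem for polynomials [22]. If $p$ has degree at most $N$, then its values on the part of a unit ball where $|\nabla p|\le\lambda$ can be covered by $C(d,N)$ intervals of length $\lambda$.

Fix $\eta>0$, and for $l\ge1$ let $\delta=2^{-\eta l}$. Call $K$ *bad at level $l$* if $|\phi_0-K|+|\nabla\phi_0|\le\delta$ somewhere in the cube $Q_{2^l}$ of (4.6). The side of this cube, and the derivatives of $\phi_0$ on it up to order $2d+1$, are at most $M=C\delta^{-1/(4d+4)}$.

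Divide the cube into $O(M^d\delta^{-1/2})$ cubes of side at most $\delta^{1/(2d)}$. On each of them, the Taylor polynomial of degree $2d$ approximates $\phi_0$ and $\nabla\phi_0$ within $CM\delta$. By Yomdin's theorem, each small cube contributes a set of bad $K$ of measure $O(M\delta)$. The bad set at level $l$ thus has measure at most $CM^{d+1}\delta^{1/2}\le C2^{-\eta l/4}$.

By the Borel–Cantelli lemma, almost every $K$ is bad at only finitely many levels. For such $K$ and all large $l$, we have $|\phi|+|\nabla\phi|>2^{-\eta l}$ on $\{w\le2^l\}$. This is the required bound for this $\eta$. Intersect over $\eta=1,\frac12,\frac13,\dots$. ∎

We finally return to the monotone setting of (1.1), with fixed exponents. Let $B_i\in(0,1)$, $B>0$ and $W=\prod_iw(x_i)^{B_i}$. The hypotheses of [9] are the following.

- $\nu=0$, $g,\phi\in C^{d-1}$, $D_j\phi\ne0$ everywhere, and $B_j<1/(2d-1)$.
- $|D^{\boldsymbol\alpha}g|$, $|D^{\boldsymbol\alpha}\phi|$ and $|D_j\phi|^{-l}$ are $O(W)$ for $|\boldsymbol\alpha|\le d-1$ and $1\le l\le2d-3$.
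- Assumption 2.1 holds with $r=d-1$, except that its first inequality is required only for $\eta=B$.

Write $B_*=\max_{i\ne j}B_i$. Under these hypotheses, the proof of the main theorem in [9, Section 4] shows that $P_jf\in C^{d-1}$ and
$$|D^{\boldsymbol\alpha}P_jf|\le Cw^{(2|\boldsymbol\alpha|+1)B_*},\qquad|\boldsymbol\alpha|\le d-1.\tag{4.7}$$

**Theorem 4.6.** Under these hypotheses, if $B_*<\frac12$, then
$$e_n(P_jf)=O(n^{-1+\gamma_j'+\epsilon}),\qquad\gamma_j'=\frac{dB_*+B/2}{1+2(d-1)B_*+B}.$$

*Proof.* By (4.7), the function $q=P_jf\circ\Phi^{-1}$ satisfies $|q|\le Cw^{B_*}$ and $|D_vq|\le Cw^{\gamma_j}\prod_{i\in v}w_i$. Let $q_T=q\chi(w/T)$. By (4.3), $|D_vq_T|\le Cw^{\gamma_j+1}\mathbb I\{w\le2T\}$. Apply the two bounds in (4.2) to $q-q_T$ and $q_T$ respectively, and use (4.4). This gives
$$e_n(q)\le Cn^{-1/2}T^{B_*-1/2+\eta}+Cn^{-3/2+\eta}T^{\gamma_j+1/2+\eta}.$$
Take $T=n^{1/(1+\gamma_j-B_*)}$. The resulting exponent is $-1+\frac{\gamma_j+B_*}{2(1+\gamma_j-B_*)}=-1+\gamma_j'$, up to $O(\eta)$. ∎

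We always have $\gamma_j'<\frac d{2d-1}\gamma_j$ and $\gamma_j'<\frac12$. The condition $\gamma_j<1$ required for (1.1) implies $B_*<\frac13$. So Theorem 4.6 improves (1.1) wherever (1.1) applies, and its rate is always better than that of Monte Carlo.

## 5. Lower Bounds

Lower bounds on the variance are known for smooth integrands and $(0,m,s)$-nets [14]. We need a bound on the smaller mean error, for any $t_0$. We obtain it from the following consequence of hypercontractivity [15, Section 10.3]. Let $X$ be a sum of functions, each depending on at most $s$ members of a finite family of independent uniform permutations of $b$ symbols. Then
$$\mathbb E|X|\ge c(b,s)\,(\mathbb EX^2)^{1/2}.\tag{5.1}$$

A *cube of level $L$* is a $b$-adic cube of side $b^{-L}$. Write $\sigma_L(q)=\|\Delta_{(L,\dots,L)}q\|_2$.

**Lemma 5.1.** Let $L_0=\lceil m/s\rceil$. There are $c>0$ and $L_1\ge1$, depending only on $b$, $s$ and $t_0$, such that every $q\in L^2([0,1]^s)$ satisfies
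$$\mathbb E|\hat I(q)-I(q)|\ge cn^{-1/2}\min_{L_0<L\le L_0+L_1}\sigma_L(q).$$

*Proof.* Let $N_L$ count the ordered pairs of points, including equal indices, that lie in a common cube of level $L$. Scrambling does not change $N_L$. For $L\ge L_0$ each such cube holds at most $b^{t_0}$ points, so $n\le N_L\le b^{t_0}n$. Choose $L_1$ with $(3/2)^{L_1}>b^{t_0}$. Then some $L\in(L_0,L_0+L_1]$ has $N_{L-1}\le\frac32N_L$. Fix this $L$ and put $\ell=(L,\dots,L)$.

In (4.1), a pair in a common cube of level $L$ contributes $1$. A pair in different cubes of level $L-1$ contributes $0$. Every other pair contributes at least $-1$. Hence
$$\Gamma_\ell\ge\frac{2N_L-N_{L-1}}n\ge\frac12.$$

Nested scrambling permutes digit $l$ of coordinate $i$ by an independent uniform permutation, indexed by $i$ and the preceding $l-1$ original digits. Let $\mathcal F_l$ be generated by the permutations of the first $l$ digits, and put
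$$X=\mathbb E[\hat I(q)-I(q)\mid\mathcal F_L]=\frac1n\sum_p\Big(\prod_iE_{i,L}\,q\Big)(u_p)-I(q).$$

Given $\mathcal F_{L-1}$, each summand depends on $s$ permutations, one for each coordinate. Averaging over the $i$th of them replaces $E_{i,L}$ with $E_{i,L-1}$. So in the orthogonal (Hoeffding) decomposition of $X$ with respect to these permutations, the part of order $s$ is
$$X_s=\frac1n\sum_p(\Delta_\ell q)(u_p).$$
Put $Y=\mathbb E[X_s^2\mid\mathcal F_{L-1}]$. Jensen's inequality and (5.1), applied conditionally, give
$$\mathbb E|\hat I(q)-I(q)|\ge\mathbb E|X|\ge c\,\mathbb E\sqrt Y.$$

Proposition 4.1, applied to $\Delta_\ell q$, gives $\mathbb EY=\Gamma_\ell\sigma_L^2/n\ge\sigma_L^2/(2n)$.

Points in different cubes of level $L-1$ use different sets of permutations, so their terms in $X_s$ are conditionally orthogonal. Each point is conditionally uniform in its cube of level $L-1$, and each such cube holds at most $b^{t_0}$ points. Therefore
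$$Y\le n^{-2}b^{2t_0}b^{s(L-1)}\sigma_L^2\le C\sigma_L^2/n.$$
If $\sigma_L>0$, it follows that $\mathbb E\sqrt Y\ge\mathbb EY/\sqrt{\sup Y}\ge c\,\sigma_Ln^{-1/2}$. If $\sigma_L=0$, there is nothing to prove. ∎

**Lemma 5.2.** Let $q\in L^2([0,1]^s)$ and $u^*\in(0,1)^s$, and let $\alpha\in(0,s)$ be a noninteger. Let $q_0$ and $\tau$ be smooth near $u^*$, with $\tau(u^*)=0$ and $D_i\tau(u^*)\ne0$ for all $i$. Suppose that, for some $c_*\ne0$,
$$q=q_0+(c_*+o(1))\,\tau^\alpha\qquad\text{as }u\to u^*\text{ within }\{\tau>0\}.$$
Then $\sigma_L(q)\ge c\,b^{-L(\alpha+1/2)}$ for all large $L$.

*Proof.* For $\varphi$ on the unit cube, define
$$\mathcal L\varphi=\int_{[0,1/b]^s}\sum_{e\in\{0,1\}^s}(-1)^{s-|e|}\varphi(z+e/b)\,dz.$$
This functional depends only on the averages over cubes of level $1$. It annihilates functions that are constant in some coordinate. Hence $|\mathcal L\varphi|=|\mathcal L\Delta_{(1,\dots,1)}\varphi|\le\sigma_1(\varphi)$. For smooth $\varphi$, $\mathcal L\varphi$ is the integral of $D_{\{1,\dots,s\}}\varphi$ against a fixed nonzero positive measure.

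Let $\xi=\nabla\tau(u^*)$ and $G=\sum_i|\xi_i|$. For $\lambda\in[2G,4G]$, the function $\varphi_\lambda(z)=(\lambda+\xi\cdot z)^\alpha$ has mixed derivative
$$\alpha(\alpha-1)\cdots(\alpha-s+1)\,(\lambda+\xi\cdot z)^{\alpha-s}\prod_i\xi_i.$$
This has constant sign and is bounded away from zero. So $|\mathcal L\varphi_\lambda|\ge c$, uniformly in $\lambda$.

Fix a small neighborhood $U$ of $u^*$, and let $\delta=b^{1-L}$. Consider the cubes $u_0+\delta[0,1)^s\subset U$ of level $L-1$ for which $\lambda=\tau(u_0)/\delta$ lies in $[2G,4G]$. For large $L$ there are at least $c\delta^{1-s}$ of them. Indeed, along each grid line parallel to the first axis and close enough to $u^*$, the function $\tau$ passes from negative values to a fixed positive value, in steps of size at most $2G\delta$.

On each of these cubes, $\delta^{-\alpha}(q-q_0)(u_0+\delta z)$ is uniformly as close to $c_*\varphi_\lambda(z)$ as we wish, provided that $U$ is small enough. The contribution of $q_0$ to $\mathcal L[q(u_0+\delta\,\cdot)]$ is $O(\delta^s)=o(\delta^\alpha)$. Thus $|\mathcal L[q(u_0+\delta\,\cdot)]|\ge c\delta^\alpha$, and the cube contributes at least $c\delta^{s+2\alpha}$ to $\sigma_L^2$. Summing gives $\sigma_L^2\ge c\delta^{1+2\alpha}$. ∎

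**Theorem 5.3.** Let Assumptions 2.1 and 2.2 hold with $r=\infty$. Suppose that one of the following holds.

- **(i)** $k=2$ and $D_j^2\phi>0$ everywhere. At some point $x^*$ we have $\phi=D_j\phi=0$, $g\ne0$, and $D_i\phi\ne0$ for all $i\ne j$.
- **(ii)** $k\ge2$, $\phi(x)=\sum_{i\ne j}x_i-x_j^k$, and $g(0)\ne0$.

If $\nu+1/k<d-1$, then for all large $m$ and every scrambled $(t_0,m,d-1)$-net,
$$\mathbb E|\hat I(P_jf)-I(f)|\ge c\,n^{-\frac12-\frac{\nu+1/2+1/k}{d-1}}.$$

*Proof.* By Lemmas 5.1 and 5.2, it suffices to find the expansion in Lemma 5.2 with $\alpha=\nu+1/k$. We may work in the variable $y$, since $\Phi^{-1}$ is smooth, acts coordinatewise and has positive derivative. By dominated convergence, the integral of $g\phi^\nu\rho$ over any fixed interval of $t$ is smooth in $y$.

(i) Write $x^*=(t^*,y^*)$. Near $y^*$, the implicit function theorem gives a smooth $\Psi$ with $\Psi(y^*)=t^*$ and $D_j\phi(\Psi(y),y)=0$. Put $\tau(y)=-\phi(\Psi(y),y)$. Then $\tau(y^*)=0$ and $D_i\tau(y^*)=-D_i\phi(x^*)\ne0$. We have
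$$P_jf=\int_{\mathbb R}g\phi^\nu\rho\,dt-\int_{\{\phi<0\}}g\phi^\nu\rho\,dt.$$
For $\tau>0$, substitute $t=\Psi(y)+z\sqrt{2\tau/D_j^2\phi(x^*)}$. As $y\to y^*$, Taylor's theorem gives $\phi/\tau\to z^2-1$ locally uniformly in $z$. By convexity, $\{\phi<0\}$ is an interval whose endpoints tend to $z=\pm1$. The second integral therefore equals
$$\Big(g(x^*)\rho(t^*)\sqrt{2/D_j^2\phi(x^*)}\int_{-1}^1(z^2-1)^\nu dz+o(1)\Big)\tau^{\nu+1/2},$$
and its leading constant is nonzero.

(ii) Put $\tau=\sum_iy_i$ and $y^*=0$, and let $\tau>0$. For even $k$, the domain of integration is $|t|\le\tau^{1/k}$. For odd $k$, it is the union of $(-\infty,0]$, which contributes a smooth function, and $[0,\tau^{1/k}]$. In either case, substituting $t=\tau^{1/k}z$ on the bounded interval gives $(c_*+o(1))\tau^{\nu+1/k}$. Here $c_*$ is once or twice $g(0)\rho(0)\int_0^1(1-z^k)^\nu dz$, which is nonzero. ∎

The function $\phi$ in (ii) lies in $\mathcal G^\infty$ and satisfies Assumption 2.3. So, for every $k\ge2$ and $\nu$, the exponent in Theorem 4.3(b) is best possible whenever the second term attains the minimum defining $R$.

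## 6. Examples from Option Pricing and Greeks Estimation

### 6.1. Model Setting

Let $x$ be standard normal. Then $e^{|x|^2/2}\le w(x)\le C_\eta e^{(1+\eta)|x|^2/2}$. So $\mathcal G^\infty$ consists of the smooth functions whose derivatives are $O(e^{\eta|x|^2})$ for every $\eta>0$.

In the Black–Scholes model, the prices at the $d$ monitoring dates are
$$S_i=c_i\exp\big(\sigma(Ax)_i\big).$$
Here $c_i,\sigma>0$, and the invertible matrix $A$ satisfies $AA^\top=\Sigma$, the covariance matrix of the Brownian motion. Let $S_A=d^{-1}\sum_iS_i$ and $\phi=S_A-K$, with strike $K>0$.

The seven examples of [9, Section 6.1] have the form (2.1), with $g$ a polynomial in the $S_i$ and $\log S_i$. Hence $g,\phi\in\mathcal G^\infty$. The only further information we need is the following.

| Integrand | $\nu$ | $g$ on $\{\phi=0\}$, up to a nonzero factor |
|---|---|---|
| Asian call | 1 | $1$ |
| Binary Asian option, delta | 0 | $1$ |
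| Rho | 0 | $\sum_iiS_i$ |
| Theta, vega | 0 | $\sum_iS_i\log S_i$ plus a linear function of $S$ |
| Gamma | 0 | $\log S_1$ minus a constant independent of $K$ |

### 6.2. CQMC Error Rates

Let $a_j$ be the $j$th column of $A$. He proved the rate $O(n^{-1+\epsilon})$ when $a_j$ does not have entries of both signs. The next theorem settles the remaining case, which includes every principal component after the first.

**Theorem 6.1.** Let $f$ be one of the seven examples, and suppose that $a_j$ has entries of both signs. Then
$$e_n(P_jf)=O\big(n^{-\min\{1,\ \frac12+\frac{\nu+1}{d-1}\}+\epsilon}\big),\qquad e_n(P_*f)=O(n^{-1+\epsilon}).$$
If $d\ge2\nu+3$, then for all large $n=b^m$,
$$\mathbb E|\hat I(P_jf)-I(f)|\ge c\,n^{-\frac12-\frac{\nu+1}{d-1}}.$$
For gamma, at most one strike $K$ is excluded from the lower bound. Apart from that exception, ordinary CQMC has mean error $O(n^{-1+\epsilon})$ for every $\epsilon>0$ if and only if $d\le2\nu+3$.

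*Proof.* We have $D_j^2\phi=(\sigma^2/d)\sum_iA_{ij}^2S_i$ and $\nabla\phi=(\sigma/d)A^\top S$. Since $A$ is invertible, both $D_j^2\phi$ and $|\nabla\phi|$ are at least $ce^{-C|x|}$. So Assumption 2.3 holds with $k=2$, and Assumption 2.4 holds. Theorem 4.3 gives the upper bounds.

For the lower bound we verify Theorem 5.3(i). The map $x\mapsto S$ is a bijection onto $(0,\infty)^d$. It sends $\{\phi=D_j\phi=0\}$ to
$$\mathcal P=\Big\{S\in(0,\infty)^d:\ \sum_iS_i=dK,\ a_j\cdot S=0\Big\}.$$
Because $a_j$ has both signs, $\mathcal P$ is a nonempty, relatively open convex set of dimension $d-2\ge1$. Its linear span is $a_j^\perp$. For $i\ne j$, the column $a_i$ is not a multiple of $a_j$. Hence $D_i\phi=(\sigma/d)\,a_i\cdot S$ does not vanish identically on $\mathcal P$.

Nor does $g$ vanish identically on $\mathcal P$. This is clear for the first three rows of the table, and it follows from strict convexity for the fourth. For gamma, it can fail only if $S_1$ equals one prescribed constant throughout $\mathcal P$. Since $\mathcal P$ scales with $K$, this happens for at most one $K$.

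All these functions are analytic on the connected set $\mathcal P$. Their product is therefore nonzero at some point, which provides $x^*$. ∎

For Asian options, another choice of $A$ or $j$ restores monotonicity. In the next example no choice of direction does.

**Example 6.2.** Let $f=\mathbb I\{|x|^2\ge K\}$ with $K>0$ and $d\ge3$. This is a binary option on the sum of squared standardized returns. It is unchanged by rotations, and it satisfies Assumption 2.3 with $k=2$, Assumption 2.4, and Theorem 5.3(i). In every orthonormal coordinate system, ordinary CQMC thus has mean error $n^{-1/2-1/(d-1)+o(1)}$. Split conditioning has RMSE $O(n^{-1+\epsilon})$.

As in [16], sampling from a wider density improves the rate further.

**Corollary 6.3.** Let $x$ be standard normal, let $g,\phi_0\in\mathcal G^\infty$, and let $f=g\,\mathbb I\{\phi_0\ge K\}$. Put
$$\tilde f(x)=\lambda^de^{-|x|^2/4}f(\lambda x),\qquad\lambda=\sqrt{3/2}.$$
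Then $I(\tilde f)=I(f)$. Whenever $\phi_0-K$ satisfies Assumption 2.4, and in particular for almost every $K$,
$$e_n(P_*f)=O(n^{-1+\epsilon}),\qquad e_n(P_*\tilde f)=O(n^{-3/2+\epsilon}).$$
The weights for $\tilde f$ are those built from $\phi_0(\lambda x)-K$.

*Proof.* The identity $I(\tilde f)=I(f)$ is a change of variables. The Gaussian bounds on $w$ show that $\mathcal G^\infty$ and Assumption 2.4 are invariant under dilation. Together with $\log w\in\mathcal G^\infty$, they also give $w^{1/2}e^{-|x|^2/4}\in\mathcal G^\infty$. So Assumption 2.2 holds with $\kappa=0$ for $f$ and with $\kappa=-\frac12$ for $\tilde f$. Apply Theorem 4.3(c) and Proposition 4.5. ∎

### 6.3. Using Split Conditioning in Practice

One evaluation of $P_*f$ requires $d$ univariate integrals, where $P_jf$ requires one. Each has a smooth integrand between consecutive roots of $\phi$. Because of the weights, these integrals generally need numerical quadrature.

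Our theorems treat the univariate integrals as exact. By the triangle inequality, a rate $O(n^{-R+\epsilon})$ is preserved if they are computed with error $O(n^{-R})$ in root mean square over the distribution of $y$.

Fewer directions may suffice. Suppose that $|\phi|+\sum_{j\in J}|D_j\phi|\ge c_\eta w^{-\eta}$ for a set of indices $J$ and every $\eta>0$. Then one may form $\bar p$, the weights and $P_*$ from $j\in J$ alone, and the proof of Theorem 4.3(c) goes through with the gradient restricted to $J$. The choice $J=\{j\}$ gives back $P_j$, which remains preferable when a monotone direction is known.

## 7. Conclusion

Without monotonicity, conditioning along a direction with contact of order at most $k\ge2$ leaves Sobolev smoothness of every order below $\beta=\nu+\frac12+\frac1k$. Scrambled nets turn this into the error exponent $\frac12+\frac\beta{d-1}$, up to the limit set by the tails. The lower bounds show that no choice of net with bounded quality parameter does better. The loss comes from using a single direction: split conditioning recovers $O(n^{-1+\epsilon})$ in every dimension, for almost every threshold.

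Our constants depend on $d$, so the results are asymptotic in $n$ for fixed dimension. Whether split conditioning admits dimension-independent bounds in weighted spaces remains open, as does the best possible exponent in Theorem 4.6.
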